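\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.6in,textheight=9.4in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}

\title{A Mahler Inequality at Every Radius in Convex Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension and for every radius, simplicial cones are the unique minimizers of the Holmes--Thompson volume of a ball in Thompson's metric. No symmetry is assumed. The limit of zero radius contains the symmetric Mahler inequality and Makai's inequality. We deduce a sharp projectively invariant inequality for arbitrary convex bodies, with simplices as the only extremizers. We also show that all normalized symplectic capacities agree on the co-disc bundle of a Thompson ball.
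\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\R^n$ be a \emph{proper cone}: a closed convex cone that has interior points and contains no line. It is \emph{simplicial} if it is a linear image of $\R^n_+$. Write $x\le y$ when $y-x\in C$, and put $[x,y]=(x+C)\cap(y-C)$. \emph{Thompson's metric} \cite{Thompson} on $\intt C$ has the closed balls
\[
 B_C(a,r)=[e^{-r}a,\,e^{r}a].
\]
It is a Finsler metric whose tangent unit ball at $x$ is the origin-symmetric body $[-x,x]$; see Nussbaum \cite{Nussbaum}. Up to a dimensional constant, the Holmes--Thompson volume of a ball is therefore
\[
 \mathcal V_C(a,r)=\int_{B_C(a,r)}\big|[-x,x]^\circ\big|\,dx ,
\]
where $|\cdot|$ is Lebesgue measure and ${}^\circ$ denotes polarity. As $r\to0$, the quotient $\mathcal V_C(a,r)/r^n$ tends to the volume product of $[-a,a]$. Thus $\mathcal V_C$ is a volume product at finite radius.

We first recall what is known at radius zero. Mahler conjectured that $|K||K^\circ|$ is minimized by cubes among origin-symmetric convex bodies, and by simplices among all convex bodies. Bourgain--Milman \cite{BM} and Kuperberg \cite{Kuperberg} proved this up to exponential factors. In dimension three, the symmetric form is due to Iriyeh--Shibata \cite{IS}, and the general form to Chen--Li--Xi--Xu \cite{CLXX}, who used shadow flows. Proofs of both forms in all dimensions have since appeared in preprints of OpenAI \cite{OAsym,OAgen}. Lian--Xue \cite{LX} derived from the symmetric form Makai's inequality
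\begin{equation}\label{eq:makai}
 |K|\,|(K-K)^\circ|\ge\frac{m+1}{m!}
\end{equation}
for all convex bodies $K\subset\R^m$.

Faifman \cite{Faifman} studied volume products at finite radius through the \emph{Funk volume} $\int_A|K^y|\,dy$ of a set $A\subset\intt K$, where $K^y$ is the polar of $K$ with center $y$. The following problem was posed in \cite{FVW}.

\medskip
\noindent{\bf Faifman--Vernicos--Walsh conjecture.} {\it For fixed $0<t<1$, the Funk volume of the Funk ball $z+t(K-z)$ is smallest when $K$ is a simplex and $z$ is its centroid. Among origin-symmetric bodies, with $z=0$, it is smallest for Hanner polytopes.}
\medskip

The unconditional case was proved in \cite{FVW}. For polytopes, the volume of large balls is governed by the number of flags \cite{VW,FVW}, which Winter \cite{Winter} related directly to the volume product. For Thompson balls we solve the corresponding extremal problem completely.

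\medskip
\noindent{\bf Main Result.} {\it Let $C\subset\R^n$ be a proper cone, $a\in\intt C$ and $r>0$. Then
\[
 \mathcal V_C(a,r)\ge\frac{(4r)^n}{n!},
\]
and equality holds if and only if $C$ is simplicial.}
\medskip

For the cone over a symmetric body $K\subset\R^{n-1}$, with $a$ on the axis, $[-a,a]$ is a double cone over $K$. The limit $r\to0$ is then the symmetric Mahler inequality for $K$. In that limit every Hanner polytope is extremal, whereas at any positive radius only simplicial cones are.

The Main Result has a form that involves only a convex body $K\subset\R^m$ and its Hilbert distance $\rho_K$. For every $z\in\intt K$ and $r>0$,
\begin{equation}\label{eq:proj}
 \int_K\big(r-\rho_K(y,z)\big)_+\,|K^y|\,dy\ \ge\ \frac{2^m}{m!}\,r^{m+1},
\end{equation}
with equality exactly for simplices (Theorem \ref{thm:proj}). It also has a symplectic strengthening: the unit co-disc bundle over a Thompson ball of radius $r$ contains symplectic balls of every capacity below $4r$, and it embeds in the cylinder of capacity $4r$ (Theorem \ref{thm:symp}).

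These results fall short of the Faifman--Vernicos--Walsh conjecture, which we do not prove. Inequality \eqref{eq:proj} concerns the same measure and the same extremal bodies as its non-symmetric part. However, it uses Hilbert balls, averaged over the radius, in place of Funk balls. Its limit at $r=0$ is \eqref{eq:makai}, not the general Mahler inequality.

We now describe the method and its sources. The proof of the symmetric Mahler inequality in \cite{OAsym} confines the complexified facet functionals of a polytope to a planar lens, taken from Gross's conformal Skorokhod embedding \cite{Gross}. A Lelong-number estimate then shows that a random choice of boundary values produces at least one feasible basis on average. That mechanism, including Proposition \ref{prop:count} below, is due to \cite{OAsym}; we reprove what we use.

Our starting observation is that on a cone the lens need not be centrally symmetric. All facet functionals can be normalized to agree along the ray through $a$, so the Lelong point can be moved along this ray to match the lens. We use a lens on whose boundary the \emph{logarithm} of the real part is uniformly distributed. For the equality case we approach an apex, as is also done in \cite{OAsym}. At the upper apex of a Thompson ball the lens and the metric vary in opposite directions, and this forces the order to be a lattice order.

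Section \ref{sec:tools} collects notation. The lens is built in Section \ref{sec:lens}, and the feasible bases are counted in Section \ref{sec:count}. Section \ref{sec:ineq} proves the inequality and Section \ref{sec:eq} settles equality. Sections \ref{sec:proj} and \ref{sec:symp} treat the projective and the symplectic forms.

\section{Basic notation and tools}\label{sec:tools}

If $L\subset\R^n$ is a convex body with $0\in\intt L$ and support function $h_L$, then
\begin{equation}\label{eq:laplace}
 \int_{\R^n}e^{-h_L(\xi)}\,d\xi=n!\,|L^\circ| .
\end{equation}

Fix a proper cone $C$ and $a\in\intt C$. Let $C^*=\{\xi:\xi\cdot x\ge0\text{ for all }x\in C\}$ be the dual cone, and let
\[
 S=\{b\in C^*:\ b\cdot a=1\}.
\]
The set $S$ is compact and spans $\R^n$, and distinct points of $S$ are not proportional. A point $x$ lies in $C$ exactly when $b\cdot x\ge0$ for all $b\in S$.

For a compact spanning set $A\subset S$ and a continuous weight $w:A\to(0,\infty)$, let $h^A_w$ be the support function of
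\[
 W_A(w)=\{y\in\R^n:\ |b\cdot y|\le w(b)\text{ for all }b\in A\}.
\]
We omit $A$ when $A=S$. A point $x$ is identified with the weight $b\mapsto b\cdot x$. Thus $W(x)=[-x,x]$ for $x\in\intt C$.

A \emph{representation} of $\xi\in\R^n$ is a finite sum $\xi=\sum_it_ib_i$ with $t_i\in\R$ and $b_i\in A$. Its \emph{$w$-cost} is $\sum_i|t_i|w(b_i)$. A representation of least $w$-cost is called \emph{$w$-optimal}.

\begin{lemma}\label{lem:cost}
\leavevmode
\begin{enumerate}
\item The least $w$-cost of a representation of $\xi$ is attained and equals $h_w^A(\xi)$.
\item We have $h^A_{w+w'}\ge h^A_w+h^A_{w'}$. If equality holds at $\xi$, then some representation of $\xi$ is both $w$-optimal and $w'$-optimal.
\item The number $h^A_w(\xi)$ is continuous in $(w,\xi)$, for uniform convergence of weights.
\item If finite spanning sets $A_1\subset A_2\subset\cdots$ have dense union in $S$, then $h_w^{A_l}\downarrow h_w$ for every weight $w$ on $S$.
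\end{enumerate}
\end{lemma}

\begin{proof}
The function $h_w^A$ is the gauge of the compact set $W_A(w)^\circ=\conv\{\pm b/w(b):b\in A\}$. This gives (1). For (2), take a $(w+w')$-optimal representation and split its cost into two terms. Statement (3) holds because $h^A_w$ is increasing and homogeneous in $w$. In (4), the compact sets $W_{A_l}(w)$ decrease to $W(w)$.
\end{proof}

The equality case will rest on the following classical theorem; see \cite[Chapter 3]{AT}.

\begin{theorem}[Yudin]\label{thm:yudin}
Order $\R^n$ by a proper cone. If $\xi$ and $-\xi$ have a least upper bound for every $\xi$, so that the order is a lattice order, then the cone is simplicial.
\end{theorem}

On $\CC^n$ we write $z=x+iy$ and $dd^c=\frac i2\partial\bar\partial$, so that $dd^c|z|^2=\sum_l dx_l\wedge dy_l$. The ball of \emph{capacity} $\pi R^2$ is $\{|z|<R\}$ with this form; its volume is $(\pi R^2)^n/n!$. The product $b\cdot z$ is complex linear in $z$, and $\DD$ is the open unit disc.

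\section{A logarithmic lens}\label{sec:lens}

Fix $r>0$. Let $\psi$ be the $2\pi$-periodic Lipschitz function with
\[
 \psi(\theta)=\exp\Big(r-\frac{2r|\theta|}{\pi}\Big),\qquad|\theta|\le\pi ,
\]
and let
\[
 G(\zeta)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{it}+\zeta}{e^{it}-\zeta}\,\psi(t)\,dt,\qquad\zeta\in\DD ,
\]
be its Schwarz integral. Then $G(\bar\zeta)=\overline{G(\zeta)}$, and $G(0)=c:=\sinh(r)/r$.

\begin{lemma}\label{lem:lens}
The map $G$ extends continuously to $\overline\DD$ and maps $\DD$ conformally onto
\[
 D=\{s+it:\ e^{-r}<s<e^r,\ |t|<\lambda(s)\},
\]
where $\lambda$ is continuous on $[e^{-r},e^r]$ and vanishes at the endpoints. Moreover:
\begin{enumerate}
\item $\lambda$ is positive and real analytic on $(e^{-r},e^r)$;
\item $\lambda(e^r-\delta)=\frac2\pi\,\delta\log\frac1\delta+O(\delta)$ as $\delta\downarrow0$;
\item if $\theta$ is uniform on the circle, then $G(e^{i\theta})=s+i\varepsilon\lambda(s)$, where $(s,\varepsilon)$ has density $1/(4rs)$ on each of the two intervals $[e^{-r},e^r]\times\{\pm1\}$.
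\end{enumerate}
\end{lemma}

\begin{proof}
Since $\psi$ is Lipschitz, $G$ is continuous on $\overline\DD$ and $G(e^{i\theta})=\psi(\theta)+i\tilde\psi(\theta)$, where $\tilde\psi$ is the conjugate function. Since $\psi$ is even, $\tilde\psi$ is odd, and
\begin{equation}\label{eq:conj}
 \tilde\psi(\theta)=\frac{\sin\theta}{\pi}\int_0^\pi\frac{\psi(t)-\psi(\theta)}{\cos t-\cos\theta}\,dt,\qquad0<\theta<\pi .
\end{equation}
Both $\psi$ and the cosine decrease strictly on $[0,\pi]$, so $\tilde\psi>0$ on $(0,\pi)$. Define $\lambda$ by $\lambda(\psi(\theta))=\tilde\psi(\theta)$ for $0\le\theta\le\pi$. Then $G$ maps the unit circle bijectively onto the Jordan curve $\partial D$. By the argument principle it maps $\DD$ conformally onto $D$.

On $(0,\pi)$ the function $\psi$ is real analytic, so $G$ continues holomorphically across the open upper semicircle by reflection. Since also $\psi'\ne0$ there, (1) follows. Statement (3) follows from $|\psi'|=2r\psi/\pi$.

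For (2), put $\kappa=2re^r/\pi$. Uniformly for $t\in[0,\pi]$ and $0<\theta\le1$,
\[
 \frac{\psi(t)-\psi(\theta)}{t-\theta}=-\kappa+O(t+\theta),\qquad
 \frac{t-\theta}{\cos t-\cos\theta}=-\frac{2}{t+\theta}+O(1).
\]
So the integrand in \eqref{eq:conj} is $2\kappa/(t+\theta)+O(1)$, and $\tilde\psi(\theta)=\frac{2\kappa}\pi\theta\log\frac1\theta+O(\theta)$. It remains to substitute $\delta=e^r-\psi(\theta)=\kappa\theta+O(\theta^2)$.
\end{proof}

We write $g=G^{-1}:D\to\DD$, and we let $\lambda_x$ denote the weight $b\mapsto\lambda(b\cdot x)$.

\section{A counting argument in \texorpdfstring{$\CC^n$}{Cn}}\label{sec:count}

In this section $A=\{b_1,\dots,b_N\}$ is a spanning set of distinct points of $S$. Put
\[
 Q_A=\{x\in\R^n:\ e^{-r}<b_j\cdot x<e^r\text{ for all }j\},\qquad
 \Omega=\{z\in\CC^n:\ b_j\cdot z\in D\text{ for all }j\}.
\]
Both sets are open and bounded. For an integer $k\ge1$, define on $\Omega$
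\[
 \tau_k(z)=\sum_{j=1}^N|g(b_j\cdot z)|^{2k}.
\]
Because $b_j\cdot a=1$ for every $j$, all terms vanish at $z_0=ca$. Because the $b_j$ span, this is the only zero of $\tau_k$, and
\begin{equation}\label{eq:pole}
 \log\tau_k(z)=k\log|z-z_0|^2+O(1)\qquad\text{near }z_0 .
\end{equation}
The function $\log\tau_k$ is plurisubharmonic, and $\{\tau_k\le s\}$ is compact for $s<1$.

The next lemma is the standard passage from a logarithmic pole to a symplectic ball; compare McDuff--Polterovich \cite{MP}. Its consequence \eqref{eq:mass} is a Lelong-number inequality; see \cite[Chapter III]{Demailly} and \cite{OAsym}.

\begin{lemma}\label{lem:ball}
Let $0<s<1$, $\gamma>0$ and $0<\sigma<ks$. The ball of capacity $\pi\sigma$ embeds symplectically in $\{\tau_k<s\}$, equipped with the form $dd^c(\tau_k+\gamma|z|^2)$. Consequently,
\begin{equation}\label{eq:mass}
 \int_{\{\tau_k<1\}}\det\Big(\frac{\partial^2\tau_k}{\partial z_p\,\partial\bar z_q}\Big)\,dx\,dy\ \ge\ \frac{(\pi k)^n}{n!}.
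\end{equation}
\end{lemma}

\begin{proof}
Choose $\sigma<\sigma'<k\beta$ and $\beta<s'<s$. Let $\chi$ be smooth, convex and increasing, with $\chi(t)=e^t$ for $t\ge\log s'$ and $\chi'=\beta$ near $-\infty$. Then
\[
 \Phi=\chi(\log\tau_k)+\gamma|z|^2
\]
is smooth and strictly plurisubharmonic away from $z_0$. By \eqref{eq:pole}, $\Phi=k\beta\log|z-z_0|^2+O(1)$ near $z_0$.

Fix a closed ball $E\subset\{\tau_k<s\}$ centered at $z_0$. For $0<\delta\le1$ let
\[
 \Phi_\delta=\sigma'\log(\delta^2+|z-z_0|^2)-M ,
\]
with $M$ so large that $\Phi_\delta<\Phi-1$ near $\partial E$ for all these $\delta$. Since $\sigma'<k\beta$, there is $R>0$, independent of $\delta$, such that $\Phi_\delta>\Phi+1$ for $|z-z_0|<R$.

Take the regularized maximum \cite[Chapter I, \S5]{Demailly} of $\Phi$ and $\Phi_\delta$ on $E$, and keep $\Phi$ outside $E$. The resulting function $\widetilde\Phi$ is smooth and strictly plurisubharmonic on $\{\tau_k<s\}$. It equals $\Phi_\delta$ for $|z-z_0|<R$, and it equals $\tau_k+\gamma|z|^2$ outside a compact set. Convex combinations of $dd^c\widetilde\Phi$ and $dd^c(\tau_k+\gamma|z|^2)$ are K\"ahler forms, and the difference of the two forms has a compactly supported primitive. By Moser's argument the two forms are symplectomorphic.

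The map $z\mapsto\sqrt{\sigma'}\,(z-z_0)/\sqrt{\delta^2+|z-z_0|^2}$ pulls the standard form back to $dd^c\Phi_\delta$. It sends $\{|z-z_0|<R\}$ onto the ball of capacity $\pi\sigma'R^2/(\delta^2+R^2)$, which exceeds $\pi\sigma$ for small $\delta$. This proves the first assertion. For \eqref{eq:mass}, compare volumes, and let $\gamma\downarrow0$, then $\sigma\uparrow ks$, then $s\uparrow1$.
\end{proof}

\begin{definition}[Feasible basis]
A \emph{basis} is an $n$-element set $I\subset\{1,\dots,N\}$ such that the matrix $b_I$ with rows $b_i$, $i\in I$, is invertible. For $\varepsilon\in\{\pm1\}^I$ and $x\in Q_A$, let $y_{I,\varepsilon}(x)$ be the solution of
\[
 b_i\cdot y=\varepsilon_i\lambda(b_i\cdot x),\qquad i\in I .
\]
The pair $(I,\varepsilon)$ is \emph{feasible at $x$} if $y_{I,\varepsilon}(x)\in W_A(\lambda_x)$. The set of feasible pairs is denoted by $\mathcal F(x)$.
\end{definition}

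\begin{proposition}\label{prop:count}
We have
\[
 \int_{Q_A}\ \sum_{(I,\varepsilon)\in\mathcal F(x)}\frac{|\det b_I|}{\prod_{i\in I}b_i\cdot x}\,dx\ \ge\ (4r)^n .
\]
\end{proposition}

\begin{proof}
For a basis $I$ and $\zeta\in\overline\DD{}^{I}$, let $z_I(\zeta)$ solve $b_i\cdot z=G(\zeta_i)$ for $i\in I$. By the Cauchy--Binet formula, the integrand of \eqref{eq:mass} is the sum, over all bases $I$, of the real Jacobians of the maps $z\mapsto(g(b_i\cdot z)^k)_{i\in I}$. In the term of $I$, substitute $z=z_I(\zeta)$ and $\zeta_i=u_i^{1/(2k)}e^{i\theta_i}$. The area form $k^2|\zeta_i|^{2k-2}\,d^2\zeta_i$ becomes $\pi k\,du_i\,d\theta_i/(2\pi)$. The condition $\tau_k<1$ implies that $u$ lies in $\Delta=\{u_i>0,\ \sum u_i<1\}$. Hence
\[
 \sum_I\int_\Delta\mathbb P\Big\{z_I\big((u_i^{1/(2k)}e^{i\theta_i})_{i\in I}\big)\in\Omega\Big\}\,du\ \ge\ \frac1{n!}=|\Delta| ,
\]
where the angles are independent and uniform. Let $k\to\infty$. Since $G$ is continuous on $\overline\DD$, the reverse Fatou lemma gives
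\begin{equation}\label{eq:prob}
 \sum_I\mathbb P\Big\{b_j\cdot z_I\big((e^{i\theta_i})_{i\in I}\big)\in\overline D\text{ for all }j\Big\}\ \ge\ 1 .
\end{equation}

Write the random point in the term of $I$ as $x+iy$, and let $\varepsilon_i$ be the sign of $b_i\cdot y$. By Lemma \ref{lem:lens}(3), the pair $(x,\varepsilon)$ has density $(4r)^{-n}|\det b_I|/\prod_{i\in I}b_i\cdot x$ on its support. Apart from the null set $\partial Q_A$, the event in \eqref{eq:prob} says that $x\in Q_A$ and $(I,\varepsilon)\in\mathcal F(x)$.
\end{proof}

The following lemma rules out overlaps. Its proof uses the differentiation trick familiar from the Darmois--Skitovich theorem.

\begin{lemma}\label{lem:generic}
For almost every $x\in Q_A$, the cones
\[
 N_{I,\varepsilon}=\Big\{\sum_{i\in I}t_i\varepsilon_ib_i:\ t_i\ge0\Big\},\qquad(I,\varepsilon)\in\mathcal F(x),
\]
are the normal cones of the polytope $W_A(\lambda_x)$ at distinct vertices. In particular, their interiors are disjoint.
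\end{lemma}

\begin{proof}
It suffices to show that, for almost every $x$, no constraint with $j\notin I$ is tight at $y_{I,\varepsilon}(x)$. Write $b_j=\sum_{i\in I}c_ib_i$. Tightness means that one of the two functions
\[
 x\longmapsto\lambda(b_j\cdot x)\pm\sum_{i\in I}c_i\varepsilon_i\lambda(b_i\cdot x)
\]
vanishes. They are real analytic on the convex set $Q_A$, so we need only show that neither vanishes identically.

Suppose that one does. For each $i\in I$ choose $v_i$ with $b_i\cdot v_i=0$ and $b_j\cdot v_i\ne0$. Differentiating once in each direction $v_i$ gives $\lambda^{(n)}(b_j\cdot x)=0$ on $Q_A$. Then $\lambda$ is a polynomial, contrary to Lemma \ref{lem:lens}(2).
\end{proof}

\section{Proof of the Main Result}

\subsection{The Inequality Part}\label{sec:ineq}

Let $Q=\intt B_C(a,r)$. For $x\in Q$, both $x$ and $\lambda_x$ are positive continuous weights on $S$. Define
\[
 H(x,\xi)=h_{x+\lambda_x}(\xi)-h_{\lambda_x}(\xi).
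\]
By Lemma \ref{lem:cost}, $H$ is continuous on $Q\times\R^n$, and $H(x,\xi)\ge h_x(\xi)$. We prove a refined inequality, whose middle term will be used for the equality case.

\begin{theorem}\label{thm:ineq}
For every proper cone $C\subset\R^n$, $a\in\intt C$ and $r>0$,
\begin{equation}\label{eq:chain}
 (4r)^n\ \le\ \int_Q\int_{\R^n}e^{-H(x,\xi)}\,d\xi\,dx\ \le\ \int_Q\int_{\R^n}e^{-h_x(\xi)}\,d\xi\,dx\ =\ n!\,\mathcal V_C(a,r).
\end{equation}
\end{theorem}

\begin{proof}
In view of \eqref{eq:laplace}, only the first inequality needs proof. Let $A\subset S$ be finite and spanning. For $x\in Q_A$, define $H^A(x,\xi)$ in the same way as $H$, using $h^A$.

Take $x$ as in Lemma \ref{lem:generic}, a pair $(I,\varepsilon)\in\mathcal F(x)$, and $\xi=\sum_{i\in I}t_i\varepsilon_ib_i\in N_{I,\varepsilon}$. Since $\xi$ is an outer normal at $y_{I,\varepsilon}(x)$,
\[
 h^A_{\lambda_x}(\xi)=\sum_{i\in I}t_i\,\lambda(b_i\cdot x).
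\]
By Lemma \ref{lem:cost}(1), $h^A_{x+\lambda_x}(\xi)\le\sum_{i\in I}t_i\big(b_i\cdot x+\lambda(b_i\cdot x)\big)$. Therefore $H^A(x,\xi)\le\sum_{i\in I}t_i\,b_i\cdot x$, and
\[
 \int_{N_{I,\varepsilon}}e^{-H^A(x,\xi)}\,d\xi\ \ge\ \frac{|\det b_I|}{\prod_{i\in I}b_i\cdot x}.
\]
Sum over the feasible pairs and integrate in $x$. Lemma \ref{lem:generic} and Proposition \ref{prop:count} give
\begin{equation}\label{eq:finite}
 \int_{Q_A}\int_{\R^n}e^{-H^A(x,\xi)}\,d\xi\,dx\ \ge\ (4r)^n .
\end{equation}

Now choose $A_l$ as in Lemma \ref{lem:cost}(4). The bounded sets $Q_{A_l}$ decrease, and their intersection lies between $Q$ and $\overline Q$. On $Q\times\R^n$ we have $H^{A_l}\to H$. For $x\in Q_{A_l}$,
\[
 H^{A_l}(x,\xi)\ge h^{A_l}_x(\xi)\ge e^{-r}h_a^{A_l}(\xi)\ge e^{-r}h_a(\xi).
\]
Dominated convergence in \eqref{eq:finite} completes the proof.
\end{proof}

\subsection{The Equality Part}\label{sec:eq}

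\begin{lemma}\label{lem:linear}
Suppose that $H(x,\xi)=h_x(\xi)$ on $Q\times\R^n$. Let $\xi=\sum_it_ib_i$ be an $a$-optimal representation with $b_i\in S$, and put $\eta=\sum_i|t_i|b_i$. Then
\[
 h_u(\xi)=\eta\cdot u\qquad\text{for every }u\in\intt C .
\]
\end{lemma}

\begin{proof}
Fix $u\in\intt C$. For small $\delta>0$, the point $x_\delta=e^ra-\delta u$ lies in $Q$. By the hypothesis and Lemma \ref{lem:cost}(2), there is a representation $\xi=\sum_it_i^\delta b_i^\delta$ that is both $x_\delta$-optimal and $\lambda_{x_\delta}$-optimal. Put $\eta_\delta=\sum_i|t_i^\delta|b_i^\delta$. For any $v\in\intt C$, the $v$-costs of our two representations are $\eta\cdot v$ and $\eta_\delta\cdot v$.

Optimality for $x_\delta$ and for $a$ gives
\[
 \eta_\delta\cdot(e^ra-\delta u)\le\eta\cdot(e^ra-\delta u),\qquad\eta\cdot a\le\eta_\delta\cdot a .
\]
Together these imply
\begin{equation}\label{eq:lower}
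 \eta\cdot u\le\eta_\delta\cdot u .
\end{equation}

On $S$, the function $b\cdot u$ lies between two positive constants. Hence Lemma \ref{lem:lens}(2) gives
\[
 \lambda_{x_\delta}(b)=\lambda(e^r-\delta\,b\cdot u)=\Big(\frac2\pi\,\delta\log\frac1\delta\Big)\,(b\cdot u)\,(1+o(1)),
\]
uniformly in $b\in S$. Optimality for $\lambda_{x_\delta}$ therefore yields
\[
 \eta_\delta\cdot u\le(1+o(1))\,h_u(\xi).
\]
Combining this with \eqref{eq:lower} and letting $\delta\downarrow0$, we obtain $\eta\cdot u\le h_u(\xi)$. The reverse inequality is Lemma \ref{lem:cost}(1).
\end{proof}

\begin{theorem}\label{thm:eq}
For given $a\in\intt C$ and $r>0$, we have $\mathcal V_C(a,r)=(4r)^n/n!$ if and only if $C$ is simplicial.
\end{theorem}

\begin{proof}
The quantity $\mathcal V_C(a,r)$ is invariant under linear isomorphisms. For $C=\R^n_+$ we have $|[-x,x]^\circ|=2^n/(n!\,x_1\cdots x_n)$, and the ball is $\prod_i[e^{-r}a_i,e^ra_i]$. So equality holds for simplicial cones.

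Conversely, assume equality. By \eqref{eq:chain} and continuity, $H(x,\xi)=h_x(\xi)$ on $Q\times\R^n$. Fix $\xi$, and let $\eta$ be as in Lemma \ref{lem:linear}. Then $\eta\pm\xi\in C^*$, so $\eta$ is an upper bound for $\pm\xi$ in the order of $C^*$.

Let $\eta'$ be any such upper bound. For $u\in\intt C$ and $y\in[-u,u]$,
\[
 2(\eta'\cdot u-\xi\cdot y)=(\eta'+\xi)\cdot(u-y)+(\eta'-\xi)\cdot(u+y)\ge0 .
\]
Thus $\eta'\cdot u\ge h_u(\xi)=\eta\cdot u$ for all $u\in\intt C$, which means $\eta'-\eta\in C^*$. So $\eta$ is the least upper bound of $\pm\xi$. By Theorem \ref{thm:yudin}, $C^*$ is simplicial, and hence so is $C$.
\end{proof}

Theorems \ref{thm:ineq} and \ref{thm:eq} together give the {\bf Main Result}.

\section{The projective form}\label{sec:proj}

The \emph{characteristic function} of $C$ is
\[
 \varphi_C(x)=\int_{C^*}e^{-x\cdot\xi}\,d\xi,\qquad x\in\intt C ,
\]
and $\varphi_C(x)\,dx$ is Vinberg's invariant measure \cite{Vinberg}. It is compared with the Holmes--Thompson measure by the following form of an inequality of Rogers--Shephard \cite{RS}. Lian--Xue \cite{LX} used the same inequality to derive \eqref{eq:makai}.

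\begin{lemma}\label{lem:RS}
For $x\in\intt C$, we have $n!\,|[-x,x]^\circ|\le2^n\varphi_C(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cost}(1), every $\xi$ can be written as $\xi_+-\xi_-$, with $\xi_\pm\in C^*$ and $x\cdot(\xi_++\xi_-)=h_x(\xi)$. The pairs in $C^*\times C^*$ with difference $\xi$ include $(\xi_++\eta,\xi_-+\eta)$ for all $\eta\in C^*$. By Fubini's theorem,
\[
 \varphi_C(x)^2\ge\int_{\R^n}e^{-h_x(\xi)}\,d\xi\int_{C^*}e^{-2x\cdot\eta}\,d\eta=n!\,|[-x,x]^\circ|\;2^{-n}\varphi_C(x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:vinberg}
For every proper cone $C\subset\R^n$, $a\in\intt C$ and $r>0$,
\[
 \int_{B_C(a,r)}\varphi_C(x)\,dx\ge(2r)^n ,
\]
with equality if and only if $C$ is simplicial.
\end{theorem}

\begin{proof}
The inequality and the necessity of the equality condition follow from the Main Result and Lemma \ref{lem:RS}. For the orthant, $\varphi_C(x)=1/(x_1\cdots x_n)$, and equality holds.
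\end{proof}

Let $K\subset\R^m$ be a convex body, $m\ge1$. Write $\hat y=(y,1)$, and let $C\subset\R^{m+1}$ be the cone generated by $\{\hat y:y\in K\}$. For $y,z\in\intt K$, let $\alpha$ be the largest and $\beta$ the smallest number with $\alpha\hat z\le\hat y\le\beta\hat z$. The \emph{Hilbert distance} is $\rho_K(y,z)=\frac12\log(\beta/\alpha)$.

\begin{theorem}\label{thm:proj}
Let $F:(0,\infty)\to[0,\infty)$ be convex and tend to $0$ at infinity. For every convex body $K\subset\R^m$ and every $z\in\intt K$,
\[
 \int_KF\big(\rho_K(y,z)\big)\,|K^y|\,dy\ \ge\ \frac{2^m(m+1)}{(m-1)!}\int_0^\infty F(s)\,s^{m-1}\,ds .
\]
If the right-hand side is finite and positive, then equality holds if and only if $K$ is a simplex.
\end{theorem}

\begin{proof}
We have $C^*=\{(\eta,s):s\ge h_K(-\eta)\}$. Integrating in $s$ and using \eqref{eq:laplace} gives $\varphi_C(\hat y)=m!\,|K^y|$. In the coordinates $x=t\hat y$, therefore,
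\[
 \varphi_C(x)\,dx=m!\,|K^y|\,dy\,\frac{dt}t .
\]
The point $t\hat y$ lies in $B_C(\hat z,r)$ exactly when $e^{-r}/\alpha\le t\le e^r/\beta$. This set of $t$ has measure $2(r-\rho_K(y,z))_+$ for $dt/t$. So Theorem \ref{thm:vinberg}, with $n=m+1$, is inequality \eqref{eq:proj} together with its equality case. This is the assertion for $F(s)=(r-s)_+$.

A general $F$ has the form $F(s)=\int(r-s)_+\,d\nu(r)$, where $\nu=F''$ is a nonnegative measure on $(0,\infty)$. Integrate \eqref{eq:proj} against $\nu$.
\end{proof}

\begin{remark}
The tangent unit ball of $\rho_K$ at $z$ is $2(K^z-K^z)^\circ$. Dividing \eqref{eq:proj} by $r^{m+1}$ and letting $r\to0$ gives \eqref{eq:makai} for the body $K^z$.
\end{remark}

\section{The symplectic form}\label{sec:symp}

Artstein-Avidan--Karasev--Ostrover \cite{AKO} showed that $K\times K^\circ$ has Hofer--Zehnder capacity $4$ for every origin-symmetric $K$. According to \cite{OAball}, its Gromov width is also $4$. We prove the counterpart at finite radius. Let
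\[
 U_C(a,r)=\{(x,\xi):\ x\in\intt B_C(a,r),\ h_x(\xi)<1\},
\]
with the form $\sum_ldx_l\wedge d\xi_l$. This domain need not be convex. Its volume is $\mathcal V_C(a,r)$.

\begin{theorem}\label{thm:symp}
Every ball of capacity less than $4r$ embeds symplectically in $U_C(a,r)$. Moreover, $U_C(a,r)$ embeds symplectically in the product of an open disc of area $4r$ with $\R^{2n-2}$. Hence every normalized symplectic capacity of $U_C(a,r)$ equals $4r$.
\end{theorem}

\subsection{An estimate along vertical segments}

For $s+it\in D$, put
\[
 P_k(s+it)=\int_0^t\big(k^2|g|^{2k-2}|g'|^2\big)(s+iv)\,dv .
\]
Then $P_k$ is smooth, it is odd and nondecreasing in $t$, and
\begin{equation}\label{eq:primitive}
 ds\wedge dP_k=dd^c|g|^{2k}.
\end{equation}

\begin{lemma}\label{lem:vertical}
Fix $0<\epsilon<1$. As $k\to\infty$, uniformly on $D$,
\[
 s\,|P_k(s+it)|\le\frac{\pi k}{4r(1-\epsilon)}\,|g(s+it)|^{2k}+o(k).
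\]
\end{lemma}

\begin{proof}
We may assume $t>0$, so that $\zeta=g(s+iv)$ lies in the upper half-disc for $0<v\le t$. The function $\dot G(\zeta)=i\zeta G'(\zeta)$ is the Schwarz integral of $\psi'$. Its real part $V$ is bounded, vanishes on the real diameter, and is negative on the open upper semicircle. So $V<0$ in the upper half-disc.

Let $T(v)=|g(s+iv)|^{2k}$. Since $\partial_v\log g=-1/\dot G$, we obtain
\[
 T'(v)=\frac{2kT|V|}{|\dot G|^2}>0,\qquad k^2|g|^{2k-2}|g'|^2=\frac{k\,T'(v)}{2|V|}.
\]
Set
\[
 E=\Big\{\zeta\in\DD:\ |V(\zeta)|<(1-\epsilon)\frac{2r}\pi\re G(\zeta)\Big\}.
\]
The values of $v$ with $\zeta\notin E$ contribute at most $\pi kT(t)/(4rs(1-\epsilon))$ to $P_k$. It remains to show that the other values contribute $o(k)$.

Put $\kappa_\pm=2re^{\pm r}/\pi$. The function $\psi'$ jumps by $-2\kappa_+$ at $0$ and by $2\kappa_-$ at $\pi$, and it is Lipschitz in between. Hence
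\[
 \dot G(\zeta)=-\frac{2i\kappa_+}\pi\log(1-\zeta)+\frac{2i\kappa_-}\pi\log(1+\zeta)+R(\zeta),
\]
where $R$ is the Schwarz integral of an odd Lipschitz function. In particular, $R$ is continuous on $\overline\DD$ and $\re R(\pm1)=0$. As $\zeta\to\pm1$, it follows that
\[
 |V|=\frac{2\kappa_\pm}{\pi}|\arg(1\mp\zeta)|+o(1),\qquad\frac{2r}\pi\re G\to\kappa_\pm,\qquad|G'|\asymp\log\frac1{|1\mp\zeta|}.
\]
At every other point of the circle, $|V|$ extends continuously with the value $\frac{2r}\pi\re G$. So $E$ is contained in the union of a compact subset of $\DD$ and two non-tangential sectors at $\pm1$.

For $j\ge0$ let $E_j=E\cap\{2^{-j-1}<1-|\zeta|\le2^{-j}\}$. Each $E_j$ is a union of two sets of uniformly bounded hyperbolic diameter, and $|G'|\asymp j+1$ on $E_j$. By Koebe's distortion theorem, any line meets $G(E_j)$ in a set of length $O((j+1)2^{-j})$. The remaining contribution to $P_k$ is therefore at most a constant, depending only on $r$ and $\epsilon$, times
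\[
 k\sum_{j\ge0}\frac{k2^{-j}\,e^{-(k-1)2^{-j}}}{j+1}.
\]
The sum of the numerators is bounded uniformly in $k\ge2$, and each numerator tends to $0$ as $k\to\infty$. Hence this expression is $o(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:symp}}

\begin{proof}[Embedding of the balls]
Fix $0<r'<r$ and $0<\epsilon<\frac12$. Carry out the constructions of Sections \ref{sec:lens} and \ref{sec:count} with $r'$ in place of $r$. By compactness we can choose the finite set $A$ so that $\overline{Q_A}\subset\intt B_C(a,r)$. For $z=x+iy\in\Omega$, define
\[
 \Psi(z)=(x,\xi),\qquad\xi=y+\sum_{j=1}^NP_k(b_j\cdot z)\,b_j .
\]
By \eqref{eq:primitive}, $\Psi$ pulls $\sum_ldx_l\wedge d\xi_l$ back to $dd^c(|z|^2+\tau_k)$. For two points with the same real part, the monotonicity of $P_k$ gives $(\xi-\xi')\cdot(y-y')\ge|y-y'|^2$. So $\Psi$ is a symplectic embedding. By Lemma \ref{lem:ball}, the set $\Psi(\{\tau_k<1\})$ contains symplectic balls of every capacity below $\pi k$.

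Since $b_j\in C^*$, we have $h_x(\pm b_j)=b_j\cdot x$. On $\{\tau_k<1\}$, Lemma \ref{lem:vertical} and the boundedness of $\Omega$ give
\[
 h_x(\xi)\le h_x(y)+\sum_{j=1}^N(b_j\cdot x)\,|P_k(b_j\cdot z)|\le\frac{\pi k}{4r'(1-\epsilon)}+o(k)<\frac{\pi k}{4r'(1-2\epsilon)}
\]
for large $k$. Multiplying $\xi$ by $4r'(1-2\epsilon)/(\pi k)$ maps this set into $U_C(a,r)$, and it multiplies the symplectic form by the same factor. Thus every ball of capacity below $4r'(1-2\epsilon)$ embeds in $U_C(a,r)$. Let $r'\uparrow r$ and $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Embedding in the cylinder]
Fix $b\in S$. On the half-space $\{b\cdot x>0\}$ use the coordinates $x=e^q v$, where $q\in\R$ and $b\cdot v=1$. Under the cotangent lift, the momentum conjugate to $q$ is $p=x\cdot\xi$. On $U_C(a,r)$ we have $|q|<r$ and $|p|\le h_x(\xi)<1$. So $U_C(a,r)$ embeds symplectically in $(-r,r)\times(-1,1)\times\R^{2n-2}$. The open rectangle is symplectomorphic to an open disc of area $4r$.
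\end{proof}

\end{document}
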